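\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[Oscillatory integrals as sums of residues]{Oscillatory integrals for meromorphic functions as sums of residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Veys and Z\'u\~niga-Galindo proved that an oscillatory integral with meromorphic phase $f/g$, over a local field of characteristic zero, has two asymptotic expansions. The one at zero is governed by the poles of the twisted local zeta functions of $f/g$, and the one at infinity by those of $f/g-c$, for finitely many special values $c$. We give a short proof of this theorem, including the bounds on the logarithmic terms, for all these fields at once. It uses neither Igusa's spaces of functions with asymptotic expansions nor subanalytic geometry. After a partition of unity on the projective line, the two expansions come from moving one contour to the right and to the left. The coefficients are obtained as explicit residues.
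\end{abstract}
\maketitle

\section{Introduction}

This article gives a simple proof of the asymptotic expansions of oscillatory integrals with \emph{meromorphic} phase. Let $K$ be $\mathbb{R}$, $\mathbb{C}$ or a finite extension of $\mathbb{Q}_p$, let $h=f/g$ be a quotient of $K$-analytic functions on an open set $U\subset K^n$, and let $\Phi$ be a test function on $U$. For a quasicharacter $\omega$ of $K^\times$ and for $z\in K$, the twisted local zeta function and the oscillatory integral are
\[
Z_\Phi(\omega;h)=\int_U\Phi(x)\,\omega(h(x))\,|dx|_K,\qquad
E_\Phi(z;h)=\int_U\Phi(x)\,\Psi(zh(x))\,|dx|_K,
\]
where $\Psi$ is a standard additive character. The problem is to describe $E_\Phi$ for large and for small $|z|_K$ in terms of the poles of $Z_\Phi$.

For analytic $h$ the answer is classical. Bernstein and Gel'fand \cite{BG} and Atiyah \cite{At} continued the Archimedean zeta functions by resolution of singularities. The expansion at infinity is due to Jeanquartier \cite{J} and Malgrange \cite{M} over $\mathbb{R}$, and to Igusa \cite{I} over all $K$; see the survey \cite{Le}. Le\'on-Cardenal and Z\'u\~niga-Galindo \cite{LZ} found a second expansion, at zero, for a class of $p$-adic Laurent polynomials. The general meromorphic case is the main result of Veys and Z\'u\~niga-Galindo \cite[Theorems 5.2, 5.3, 5.11 and 5.12]{VZ}.

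Their proof, the only one we know of, passes through fibre integrals and three spaces of functions introduced by Igusa. It relies on Igusa's theorems that the Mellin and Fourier transforms are bijections between these spaces. The second bijection is used in both directions, together with a triangular system relating the coefficients. The construction also needs to know in advance that the set of special values is finite, which is deduced from subanalytic geometry and Sard's theorem.

\bigskip
Our proof has two steps. Let $\mu$ be the image of the measure $\Phi\,|dx|_K$ under $h$, so that $E_\Phi$ is the Fourier transform of $\mu$. In Section \ref{sec:zeta} we show that near \emph{every} point of $\mathbb{P}^1(K)$, special or not, a cut-off of $\mu$ has a rapidly decreasing Mellin transform in the coordinate centred at that point. By compactness, $\mu$ is a finite sum of such pieces. In Section \ref{sec:osc} we express the Fourier transform of a piece $\nu$ directly through its Mellin transform $Z_\nu$:
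\begin{equation}\label{MB}
\widehat\nu(z)=\int_{(a)}\Gamma_K(\omega)\,Z_\nu(\omega)\,\omega(z)\,d\omega .
\end{equation}
Here $\Gamma_K$ is Tate's local factor, and the contour lies just to the left of the unitary characters. No expansion of a fibre integral is needed.

In Section \ref{sec:exp} we add up the pieces. Moving the contour to the right gives the expansion at zero (Theorem \ref{thm:zero}). Moving it to the left gives
\[
E_\Phi(z;h)\approx\sum_{c\in\mathcal V}\Psi(cz)\sum_{\re\lambda<0}\
\Res_{\omega=\lambda}\ \Gamma_K(\omega)\,Z_\Phi(\omega;h-c)\,\omega(z)
\quad\text{as }|z|_K\to\infty,
\]
where $\mathcal V$ is the set of special values (Theorem \ref{thm:infty}). The additional terms at zero found in \cite{VZ} come from the poles of $\Gamma_K$, and the vanishing coefficients at infinity come from its zeros. Apart from textbook analysis, we use only Hironaka's theorem and Tate's local functional equation. We also make a small correction to the definition of $\mathcal V$, concerning the value $0$; see Example \ref{ex}.

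\smallskip
Several of the ideas have earlier sources. Adapted resolutions, special values, and the idea of resolving and isolating a fibre of $h$ are taken from \cite{VZ}. For $p$-adic polynomials, the sum over critical values appears in \cite{DV}. The integration by parts in Lemma \ref{lem:mon} goes back to \cite{GS}, and the decay it gives is the property that Igusa uses in \cite{I}, where Tate's factor also appears. Shifting a Mellin--Barnes contour is a standard method in real asymptotic analysis \cite{BH}, and over $p$-adic fields \eqref{MB} is a form of the identity in \cite[Proposition 1.4.4]{D}. Finally, Aizenbud and Drinfeld \cite{AD} study Fourier transforms of image measures by resolution, uniformly in $K$, in order to bound wave front sets.

\section{Preliminaries}

\subsection{Quasicharacters and Mellin inversion}
As in \cite{VZ}, we call $\mathbb{R}$ and $\mathbb{C}$ the \emph{$\mathbb{R}$-fields} and the other fields $K$ the \emph{$p$-fields}. A \emph{test function} is a compactly supported complex function that is smooth in the first case and locally constant in the second.

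For an $\mathbb{R}$-field, put $d=[K:\mathbb{R}]$, $|t|_K=|t|^d$, $\ac t=t/|t|$ and $\Psi(t)=\exp(2\pi i\operatorname{Tr}_{K/\mathbb{R}}t)$. For a $p$-field with valuation ring $R_K$, uniformizer $\mathfrak p$ and residue field $\mathbb{F}_q$, put $|t|_K=q^{-\ord t}$ and $\ac t=t\mathfrak p^{-\ord t}$, and let $\Psi$ be an additive character trivial on $R_K$ but not on $\mathfrak p^{-1}R_K$.

The quasicharacters of $K^\times$ are the functions
\[
\omega(t)=|t|_K^s\,\chi(\ac t),
\]
where $\chi$ is a character of $\{u:|u|_K=1\}$ and $s\in\mathbb{C}$. For a $p$-field, $s$ is taken modulo $2\pi i/\ln q$. The quasicharacters form a complex manifold $\Omega$ with coordinate $s$ and with one component for each $\chi$. We write $\re\omega=\re s$, and we call a set $\{\omega\in\Omega: a\le\re\omega\le b\}$ a \emph{strip}. For an $\mathbb{R}$-field we have $\chi(u)=u^l$, with $l\in\{0,1\}$ if $K=\mathbb{R}$ and $l\in\mathbb{Z}$ if $K=\mathbb{C}$, and we put $\|\omega\|=|l|+|\im s|$.

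Let $d^\times t$ be the Haar measure on $K^\times$ giving the set $\{1\le|t|_K<r\}$ measure $\ln r$, for all $r>1$ in $|K^\times|_K$. We use the notation
\[
\int_{(a)}F(\omega)\,d\omega=\sum_\chi\frac1{2\pi i}\int_{\re s=a}F(\omega)\,ds,
\]
integrating upwards, and over one period if $K$ is a $p$-field. Fourier inversion on the group $K^\times$ then reads
\begin{equation}\label{inv}
G(t)=\int_{(a)}\Big(\int_{K^\times}G(u)\,\omega(u)^{-1}\,d^\times u\Big)\,\omega(t)\,d\omega .
\end{equation}
It holds for continuous $G$ whenever the inner and the outer integral each converge absolutely.

\subsection{The image measure}
Let $f$, $g$, $h$ and $\Phi$ be as in the introduction. We assume that $h$ is non-constant in the local sense: no germ of $g$, or of $f-cg$ with $c\in K$, is zero. (For disconnected $U$ the hypothesis of \cite{VZ} has to be read in this way, since an open set on which $h=c\neq0$ would add a constant multiple of $\Psi(cz)$ to $E_\Phi$.) The zero sets of these functions have measure zero. Hence the image $\mu$ of $\Phi\,|dx|_K$ under $h$ is a finite complex measure without atoms, and we may regard it as a measure on $K^\times$, on $K$ or on $\mathbb{P}^1(K)$.

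For a finite complex measure $\nu$ on $K^\times$ we put
\[
Z_\nu(\omega)=\int\omega(t)\,d\nu(t),\qquad\widehat\nu(z)=\int\Psi(zt)\,d\nu(t).
\]
Thus $Z_\Phi(\omega;h)=Z_\mu(\omega)$ and $E_\Phi(z;h)=\widehat\mu(z)$. As a coordinate centred at $c\in\mathbb{P}^1(K)$ we use $\tau_c(t)=t-c$ if $c\in K$, and $\tau_\infty(t)=1/t$.

\subsection{Embedded resolutions}
We use the following form of resolution of singularities; see \cite{H}, \cite{BM2}, and also \cite[Theorem 2.2]{DD} for the $p$-adic case. We write $y^N=\prod_jy_j^{N_j}$ and $y^{v-1}=\prod_jy_j^{v_j-1}$.

\begin{theorem}[Hironaka]\label{thm:H}
Let $F$ be a $K$-analytic function, none of whose germs is zero, on a neighbourhood of a compact set $S\subset K^n$. There exist a $K$-analytic manifold $X$ and a proper analytic map $\sigma$ from $X$ to a smaller open neighbourhood of $S$ with the following properties. The map $\sigma$ is an isomorphism over $\{F\ne0\}$, and each point of $X$ is the centre of a chart in which
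\begin{equation}\label{chart}
F\circ\sigma=\varepsilon(y)\,y^N,\qquad\sigma^*dx=\eta(y)\,y^{v-1}\,dy,
\end{equation}
with units $\varepsilon,\eta$ and integers $N_j\ge0$, $v_j\ge1$.
\end{theorem}

\begin{remark}\label{rem:unit}
Suppose that a function has the form $\varepsilon(y)y^N$ in such a chart, with $\varepsilon$ a unit and some $N_j>0$. Then we may assume that $\varepsilon$ is constant: shrink the chart and replace $y_j$ by $y_j(\varepsilon(y)/\varepsilon(0))^{1/N_j}$. This preserves the form of $\sigma^*dx$.
\end{remark}

Take $S=\supp\Phi$ and let $F$ be a multiple of $fg$. Since the $y_j$ are prime, $f\circ\sigma$ and $g\circ\sigma$ are locally units times monomials, say $y^\alpha$ and $y^\beta$. We call $\sigma$ an \emph{adapted resolution} if at each point one of these monomials divides the other. The adapted embedded resolutions of \cite{VZ} are of this kind.

An adapted resolution is obtained by taking $F=fg(f-g)$, as in \cite[Lemma 4.7]{BM1}. Indeed, $(f-g)\circ\sigma$ is then a unit times a monomial $y^\kappa$, which must be divisible by $y^\alpha$ or by $y^\beta$. If neither of $y^\alpha,y^\beta$ divided the other, both would occur in the power series $(f-g)\circ\sigma$. Then $y^\kappa$ would divide both, a contradiction.

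For an adapted resolution, $h\circ\sigma$ extends to an analytic map $\rho:X\to\mathbb{P}^1(K)$. The measure $\mu$ is the image of $(\Phi\circ\sigma)\,|\sigma^*dx|_K$ under $\rho$, and the set $A=\supp(\Phi\circ\sigma)$ is compact.

\section{Continuation and decay of local zeta functions}\label{sec:zeta}

\subsection{Monomial measures}

\begin{definition}
A finite complex measure $\nu$ on $K^\times$ is \emph{tame} if $Z_\nu(\omega)$ converges absolutely for small $|\re\omega|$ and has a meromorphic continuation to $\Omega$ with the following properties.

(i) If $K$ is an $\mathbb{R}$-field, its poles have $s\in\mathbb{Q}$, and on each strip $Z_\nu(\omega)=O(\|\omega\|^{-k})$ as $\|\omega\|\to\infty$, for every $k$. In particular, a strip contains only finitely many poles.

(ii) If $K$ is a $p$-field, it is rational in $q^{-s}$ for each $\chi$, and it is zero for all but finitely many $\chi$.
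\end{definition}

Finite sums of tame measures are tame. So is the image of a tame measure under $t\mapsto1/t$, since this replaces $Z_\nu(\omega)$ by $Z_\nu(\omega^{-1})$.

\begin{lemma}\label{lem:mon}
Let $\Theta$ be a test function on $K^n$ and let $\varepsilon\in K^\times$. Let $v_j\ge1$ and $N_j\ge0$ be integers, with $N\ne0$. Then the image $\nu$ of $\Theta(y)\,|y^{v-1}|_K\,|dy|_K$ under $y\mapsto\varepsilon y^N$ is tame.
\end{lemma}

\begin{proof}
The integral $Z_\nu(\omega)=\int\Theta(y)\,\omega(\varepsilon y^N)\,|y^{v-1}|_K\,|dy|_K$ converges absolutely for $\re\omega>-1/\max_jN_j$. Put $J=\{j:N_j>0\}$.

Let $K$ be an $\mathbb{R}$-field. The Laplacian on $K=\mathbb{R}^d$ satisfies
\[
\Delta\big(|t|^{a+2}(\ac t)^m\big)=Q(a,m)\,|t|^a(\ac t)^m,
\]
where $Q(a,m)=(a+1)(a+2)$ if $K=\mathbb{R}$, and $Q(a,m)=(a+2-m)(a+2+m)$ if $K=\mathbb{C}$. Put $a_j=d(N_js+v_j-1)$. For large $\re s$, we use this identity $k$ times in each variable $y_j$, $j\in J$, and integrate by parts. This gives
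\[
Z_\nu(\omega)\prod_{j\in J}\prod_{r=0}^{k-1}Q(a_j+2r,N_jl)
=\int\Theta_k(y)\prod_{j\in J}|y_j|^{2k}\cdot\omega(\varepsilon y^N)\,|y^{v-1}|_K\,|dy|_K,
\]
where $\Theta_k=(\prod_{j\in J}\Delta_{y_j}^k)\Theta$. Fix a strip. For large $k$, the right side is holomorphic on a region $\re\omega>a$ containing the strip, and it is bounded on the strip. The product on the left consists of at least $2k$ factors linear in $s$, with rational roots. On the strip each factor has modulus at least $\|\omega\|/2$ once $\|\omega\|$ is large. This proves (i).

Let $K$ be a $p$-field. We may assume that $\Theta$ is the characteristic function of a product of balls $B_j$. Then $Z_\nu(\omega)$ is $\omega(\varepsilon)$ times the product of the integrals
\[
\int_{B_j}\omega(t)^{N_j}|t|_K^{v_j-1}\,|dt|_K .
\]
Each of these is a monomial in $q^{-s}$ if $0\notin B_j$, and a geometric series in $q^{-N_js-v_j}$ if $0\in B_j$. Now take $j\in J$ and an open subgroup $H$ of $R_K^\times$ with $HB_j=B_j$. The substitutions $t\mapsto ut$, $u\in H$, show that the $j$-th integral vanishes unless $\chi$ is trivial on $\{u^{N_j}:u\in H\}$. In characteristic zero this subgroup is open, so only finitely many $\chi$ remain.
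\end{proof}

\subsection{Localization on the projective line}

\begin{proposition}\label{prop:loc}
Every $c\in\mathbb{P}^1(K)$ has an open neighbourhood $W_c\subset\{\tau_c\ne\infty\}$ such that, for every test function $\theta$ on $W_c$, the image of $\theta\mu$ under $\tau_c$ is tame.
\end{proposition}

\begin{proof}
Replacing $(f,g)$ by $(f-cg,g)$, or by $(g,f)$ if $c=\infty$, replaces $\mu$ by its image under $\tau_c$. So we may assume that $c=0$. Take an adapted resolution. By Remark \ref{rem:unit}, we can cover $A\cap\rho^{-1}\{0\}$ by charts in which
\[
\rho=\varepsilon y^N,\qquad\sigma^*dx=\eta(y)\,y^{v-1}\,dy,
\]
with $\varepsilon$ constant and $N\ne0$. Let $B$ be the union of these charts. Since $A\smallsetminus B$ is compact, $W_0=K\smallsetminus\rho(A\smallsetminus B)$ is an open neighbourhood of $0$.

If $\theta$ is a test function on $W_0$, then $(\Phi\circ\sigma)(\theta\circ\rho)$ is a test function on $B$. Split it among the charts by a partition of unity, and absorb $|\eta|_K$ into each piece. This writes $\theta\mu$ as a finite sum of measures as in Lemma \ref{lem:mon}.
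\end{proof}

A \emph{cut-off at $c$} is a test function $\theta_c$ on $W_c$ that equals $1$ near $c$. Given a cut-off, we let $\nu_c$ be the image of $\theta_c\mu$ under $t\mapsto t-c$ if $c\in K$, and we put $\nu_\infty=\theta_\infty\mu$. All these measures are tame.

\begin{corollary}\label{cor:poles}
For each $c\in K$, the integral $Z_\Phi(\omega;h-c)$ converges for small $|\re\omega|$ and has a meromorphic continuation to $\Omega$. Moreover, for any cut-offs:

\noindent(1) $Z_\Phi(\omega;h-c)-Z_{\nu_c}(\omega)$ and $Z_{\nu_\infty}(\omega)$ are holomorphic on $\re\omega<0$;

\noindent(2) $Z_\Phi(\omega;h)-Z_{\nu_\infty}(\omega)$ is holomorphic on $\re\omega>0$.
\end{corollary}

\begin{proof}
Since $\nu_\infty$ vanishes near $0$, the integral $Z_{\nu_\infty}$ is holomorphic on $\re\omega<0$. Since $\nu_0$ vanishes near $\infty$, the integral $Z_{\nu_0}$ is holomorphic on $\re\omega>0$. The measure $\mu'=\mu-\nu_0-\nu_\infty$ has compact support in $K^\times$, so $Z_{\mu'}$ is holomorphic on all of $\Omega$. For $c=0$ everything now follows from $Z_\mu=Z_{\nu_0}+Z_{\nu_\infty}+Z_{\mu'}$. For other $c$, apply this to $h-c$.
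\end{proof}

\section{Oscillatory integrals}\label{sec:osc}

\subsection{The local functional equation}
For a test function $\varphi$ on $K$, we write $Z_\varphi$ and $\widehat\varphi$ for the two transforms of the measure $\varphi(t)\,|dt|_K$. Recall that $\widehat\varphi$ is a Schwartz function if $K$ is an $\mathbb{R}$-field, and a test function if $K$ is a $p$-field. In our normalization, Tate's local functional equation is the following.

\begin{theorem}[{\cite[\S\S2.4--2.5]{T}}]\label{thm:T}
For $-1<\re\omega<0$ we have
\[
\int_{K^\times}\widehat\varphi(t)\,\omega(t)^{-1}\,d^\times t=\Gamma_K(\omega)\,Z_\varphi(\omega).
\]
If $K$ is an $\mathbb{R}$-field, then
\[
\Gamma_K(\omega)=\frac{i^{|l|}\,(d\pi)^{d(s+1/2)}}{2\pi^{d-1}}\cdot
\frac{\Gamma\big((|l|-ds)/2\big)}{\Gamma\big((|l|+d(s+1))/2\big)} .
\]
If $K$ is a $p$-field, then
\[
\Gamma_K(\omega)=\frac{\ln q}{1-q^{-1}}\cdot\frac{1-q^{-1-s}}{1-q^{s}}\quad\text{for }\chi=1,
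\qquad\Gamma_K(\omega)=g_\chi\,q^{-es}\quad\text{for }\chi\ne1,
\]
where $e$ is the conductor of $\chi$ and $g_\chi$ is a non-zero constant.
\end{theorem}

We read off three properties from these formulas.

\smallskip
\noindent(a) The poles of $\Gamma_K$ are simple. They form the set $\mathcal M$ of the monomials $t^j$ if $K=\mathbb{R}$, and $t^j\bar t^{\,k}$ if $K=\mathbb{C}$, where $j,k\ge0$. For a $p$-field, $\mathcal M$ consists of the trivial character only. In all cases the residue at the trivial character is $-1$.

\smallskip
\noindent(b) The zeros of $\Gamma_K$ are simple, and they are given by
\begin{equation}\label{zeros}
\begin{cases}
-s\in1+\frac1d\big(|l|+2\mathbb{Z}_{\ge0}\big)&\text{for an $\mathbb{R}$-field},\\[2pt]
\chi=1\ \text{ and }\ s=-1\bmod 2\pi i/\ln q&\text{for a $p$-field}.
\end{cases}
\end{equation}

\noindent(c) For an $\mathbb{R}$-field, $\Gamma_K$ grows at most polynomially on each strip as $\|\omega\|\to\infty$. Indeed, put $w=(|l|+id\im s)/2$. Conjugating the numerator shows that the quotient of gamma functions has modulus $|\Gamma(w+a)/\Gamma(w+b)|$, with $a,b$ real and bounded. As $\re w\ge0$, Stirling's formula bounds this by $O(|w|^{a-b})$.

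\subsection{Expansions for tame measures}
For a meromorphic function $Z$ on $\Omega$ and a point $\lambda\in\Omega$, put
\[
R_\lambda(Z;z)=\Res_{\omega=\lambda}\ \Gamma_K(\omega)\,Z(\omega)\,\omega(z),
\]
the residue being taken in the coordinate $s$. Suppose that $\lambda$ has coordinate $\gamma$ and that $\Gamma_KZ$ has principal part $\sum_{m\ge1}r_m(s-\gamma)^{-m}$ at $\lambda$. Expanding $|z|_K^{s-\gamma}$ gives
\begin{equation}\label{res}
R_\lambda(Z;z)=\sum_{m\ge1}\frac{r_m}{(m-1)!}\,\lambda(z)\,(\ln|z|_K)^{m-1}.
\end{equation}

Our expansions are sums of constant multiples of terms $\Psi(cz)\lambda(z)(\ln|z|_K)^{m-1}$. For an $\mathbb{R}$-field, the sign $\approx$ has the usual meaning: for each $M>0$, only finitely many terms have $|\re\lambda|\le M$, and subtracting them leaves $O(|z|_K^{-M})$ as $|z|_K\to\infty$, or $O(|z|_K^M)$ as $|z|_K\to0$, uniformly in $\ac z$. For a $p$-field, it means that the sum is \emph{finite} and that \emph{equality} holds for all sufficiently large, or sufficiently small, $|z|_K$.

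\begin{proposition}\label{prop:exp}
If $\nu$ is tame, then
\begin{align}
\widehat\nu(z)-\widehat\nu(0)&\approx-\sum_{\re\lambda>0}R_\lambda(Z_\nu;z)&&\text{as }|z|_K\to0,\label{exp0}\\
\widehat\nu(z)&\approx\sum_{\re\lambda<0}R_\lambda(Z_\nu;z)&&\text{as }|z|_K\to\infty.\label{expinf}
\end{align}
\end{proposition}

\begin{proof}
Choose $a\in(-1,0)$ such that $Z_\nu$ converges absolutely for $|\re\omega|<2|a|$. We first prove \eqref{MB} for all $z\in K^\times$. Its right side converges absolutely, by (c) and tameness, and is continuous in $z$.

Let $\varphi$ be a test function on $K^\times$. The measure $\varphi\,|dt|_K$ is tame by Lemma \ref{lem:mon}, so $\Gamma_KZ_\varphi$ is integrable on $\re\omega=a$. Hence \eqref{inv} and Theorem \ref{thm:T} give
\[
\widehat\varphi(t)=\int_{(a)}\Gamma_K(\omega)\,Z_\varphi(\omega)\,\omega(t)\,d\omega .
\]
Integrate this against $\nu$. By Fubini's theorem,
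\begin{align*}
\int\varphi(z)\,\widehat\nu(z)\,|dz|_K=\int\widehat\varphi\,d\nu
&=\int_{(a)}\Gamma_K(\omega)\,Z_\varphi(\omega)\,Z_\nu(\omega)\,d\omega\\
&=\int\varphi(z)\Big(\int_{(a)}\Gamma_K(\omega)\,Z_\nu(\omega)\,\omega(z)\,d\omega\Big)|dz|_K .
\end{align*}
As $\varphi$ is arbitrary, \eqref{MB} follows.

Now move the contour to $\re\omega=b$, where $b$ is not the real part of a pole of $\Gamma_KZ_\nu$. The horizontal segments contribute nothing, by rapid decrease for an $\mathbb{R}$-field and by periodicity for a $p$-field. Only finitely many poles are crossed. Writing $I_b(z)$ for the integral over the new contour, we get
\[
\widehat\nu(z)-I_b(z)=
\begin{cases}
\phantom{-}\sum_{b<\re\lambda<a}R_\lambda(Z_\nu;z)&\text{if }b<a,\\[2pt]
-\sum_{a<\re\lambda<b}R_\lambda(Z_\nu;z)&\text{if }b>a.
\end{cases}
\]
By (a), the only possible pole with $a\le\re\lambda\le0$ is the trivial character, and there $R_\lambda(Z_\nu;z)=-\widehat\nu(0)$.

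For an $\mathbb{R}$-field we are done, since $|\omega(z)|=|z|_K^b$ on the contour and so $I_b(z)=O(|z|_K^b)$. For a $p$-field, $\Gamma_KZ_\nu$ is given by finitely many rational functions of $q^{-s}$. It therefore has finitely many poles, and there is an $L$ such that $I_b(z)=O(q^{L|b|}|z|_K^b)$ as $|b|\to\infty$. This tends to $0$ as $b\to-\infty$ if $|z|_K>q^L$, and as $b\to+\infty$ if $|z|_K<q^{-L}$.
\end{proof}

\section{The expansions for a meromorphic phase}\label{sec:exp}

In this section poles are points $\lambda(z)=|z|_K^\gamma\chi(\ac z)$ of $\Omega$, and a point that is not a pole has order $0$. Only finitely many $\chi$ occur with a given exponent $\gamma$. Collecting them gives the form used in \cite{VZ}, where the coefficient of $|z|_K^\gamma(\ln|z|_K)^{m-1}$ is a smooth, or locally constant, function of $\ac z$. We do not need to assume that any pole exists.

\subsection{The expansion at zero}

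The following theorem contains \cite[Theorems 5.2 and 5.3]{VZ}.

\begin{theorem}\label{thm:zero}
Let $m_\lambda$ be the order of $\lambda$ as a pole of $Z_\Phi(\omega;h)$. Put $\delta_\lambda=1$ if $\lambda\in\mathcal M$, and $\delta_\lambda=0$ otherwise. There are constants $e_{\lambda,m}$ such that, as $|z|_K\to0$,
\[
E_\Phi(z;h)-\int_U\Phi(x)\,|dx|_K\approx\sum_{\re\lambda>0}\ \sum_{m=1}^{m_\lambda+\delta_\lambda}e_{\lambda,m}\,\lambda(z)\,(\ln|z|_K)^{m-1}.
\]
In this sum, $\delta_\lambda=1$ occurs only if $K$ is an $\mathbb{R}$-field and the exponent of $\lambda$ lies in $\frac1d\mathbb{Z}_{>0}$.
\end{theorem}

\begin{proof}
Choose a cut-off at $\infty$ and apply \eqref{exp0} to $\nu_\infty$. By Corollary \ref{cor:poles}(2) and (a), the function $\Gamma_KZ_{\nu_\infty}$ has a pole of order at most $m_\lambda+\delta_\lambda$ at each $\lambda$ with $\re\lambda>0$. By \eqref{res}, the resulting terms have the required form.

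The measure $\mu-\nu_\infty$ has bounded support in $K$. For a $p$-field, its Fourier transform is therefore constant near $0$. For an $\mathbb{R}$-field it is smooth, and its Taylor series is an expansion in the monomials $\lambda\in\mathcal M$. The two constant terms add up to $\widehat\mu(0)=\int_U\Phi\,|dx|_K$.
\end{proof}

\begin{remark}
For an $\mathbb{R}$-field, the residue of $\Gamma_K$ at $t^j\bar t^{\,k}$ is $-(2\pi i)^{j+k}/(j!\,k!)$, where $k=0$ if $K=\mathbb{R}$. So the non-constant Taylor terms in the proof are $-R_\lambda(Z_{\mu-\nu_\infty};z)$. Consequently, for every $K$, the inner sum in Theorem \ref{thm:zero} equals $-R_\lambda(Z_\Phi(\,\cdot\,;h);z)$.
\end{remark}

\subsection{The expansion at infinity}
We fix any adapted resolution $\sigma$, with $\rho$ and $A$ as before.

\begin{definition}\label{def:special}
A point $b\in X$ with $\rho(b)\ne\infty$ is \emph{special} if, in a chart \eqref{chart} centred at $b$, the differential $d\rho(b)$ lies in the span of the $dy_j$ with $v_j>1$. The set $\mathcal V$ of \emph{special values} is the image under $\rho$ of the set of special points in $A$.
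\end{definition}

The choice of chart does not matter, because these $y_j$ are the prime factors of the Jacobian of $\sigma$. Critical points of $\rho$ outside $\rho^{-1}\{\infty\}$ are special. This is \cite[Definitions 5.7 and 5.10]{VZ}, except that there a non-critical special point is required to satisfy $\rho(b)\neq0$. Dropping that requirement can only add the value $0$ to $\mathcal V$, and Example \ref{ex} shows that it has to be dropped.

\begin{lemma}\label{lem:special}
(1) For $c\in K\smallsetminus\mathcal V$, one can choose $W_c$ in Proposition \ref{prop:loc} so that $\widehat{\theta\mu}(z)\approx0$ as $|z|_K\to\infty$, for every test function $\theta$ on $W_c$.

\noindent(2) The set $\mathcal V$ is finite.
\end{lemma}

\begin{proof}
(1) At each point of $A\cap\rho^{-1}\{c\}$ there is a $j$ with $v_j=1$ and $\partial\rho/\partial y_j\ne0$. We may then take $\rho-c$ as the coordinate $y_j$. Use these charts in the proof of Proposition \ref{prop:loc}. Since $y^{v-1}$ does not involve $y_j$, the image of $\Theta(y)|y^{v-1}|_K|dy|_K$ under $y\mapsto y_j$ has a test function as its density. The same therefore holds for $\theta\mu$, and the assertion follows.

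(2) An analytic function $F$ with $F(0)=0$ vanishes at all its critical points near $0$. Indeed, if its germ is non-zero, apply Theorem \ref{thm:H} with $S=\{0\}$. By Remark \ref{rem:unit} and properness, the preimage of a neighbourhood of $0$ is covered by charts in which $F$ becomes a constant times a non-constant monomial. Such a function has no critical point outside its zero set.

Now take $b\in A$ and a chart \eqref{chart} centred at $b$, and put $c=\rho(b)$. Apply the preceding observation to the restrictions of $\tau_c\circ\rho$ to the coordinate subspaces. A special point near $b$ is critical for the restriction to the smallest coordinate subspace containing it. Hence $\rho=c$ at all special points close enough to $b$. Since $A$ is compact, $\mathcal V$ is finite.
\end{proof}

The next theorem contains \cite[Theorems 5.11 and 5.12]{VZ}, with the converse of their vanishing statement added.

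\begin{theorem}\label{thm:infty}
Let $m_{\lambda,c}$ be the order of $\lambda$ as a pole of $Z_\Phi(\omega;h-c)$.

\noindent(1) There are constants $e_{\lambda,m,c}$ such that, as $|z|_K\to\infty$,
\[
E_\Phi(z;h)\approx\sum_{c\in\mathcal V}\Psi(cz)\sum_{\re\lambda<0}\ \sum_{m=1}^{m_{\lambda,c}}e_{\lambda,m,c}\,\lambda(z)\,(\ln|z|_K)^{m-1}.
\]
The innermost sum equals $R_\lambda(Z_\Phi(\,\cdot\,;h-c);z)$.

\noindent(2) For a pole $\lambda$ in this sum, the coefficient with $m=m_{\lambda,c}$ vanishes if and only if $\lambda$ satisfies \eqref{zeros}.
\end{theorem}

\begin{proof}
Take the neighbourhoods $W_c$ of Proposition \ref{prop:loc}, chosen as in Lemma \ref{lem:special}(1) when $c\in K\smallsetminus\mathcal V$. By compactness, there is a finite set $C\supset\mathcal V\cup\{\infty\}$ such that the $W_c$, $c\in C$, cover $\mathbb{P}^1(K)$. They still cover it after we remove from each $W_c$ the other points of $C$. Let $(\theta_c)_{c\in C}$ be a partition of unity by test functions subordinate to this smaller cover. Each $\theta_c$ is a cut-off at $c$, because the other functions vanish near $c$. We have
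\[
E_\Phi(z;h)=\sum_{c\in\mathcal V}\Psi(cz)\,\widehat{\nu_c}(z)+\widehat{\nu_\infty}(z)+\sum_{c\in C\smallsetminus(\mathcal V\cup\{\infty\})}\widehat{\theta_c\mu}(z).
\]
The last sum is $\approx0$ by Lemma \ref{lem:special}(1). By \eqref{expinf} and Corollary \ref{cor:poles}(1),
\[
\widehat{\nu_\infty}(z)\approx0,\qquad
\widehat{\nu_c}(z)\approx\sum_{\re\lambda<0}R_\lambda(Z_\Phi(\,\cdot\,;h-c);z).
\]
Since $\Gamma_K$ is holomorphic on $\re\omega<0$, formula \eqref{res} now gives (1). It also shows that the coefficient with $m=m_{\lambda,c}$ is a non-zero multiple of $\Gamma_K(\lambda)$, so (2) follows from (b).
\end{proof}

\begin{remark}
Lemma \ref{lem:special}(2) was used only to put all of $\mathcal V$ into $C$. Without it, the same proof gives the expansion with $c$ running over the finite set $C\cap\mathcal V$. Thus the expansions themselves require no finiteness theorem for critical values.
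\end{remark}

\subsection{An example}

\begin{example}\label{ex}
Let $K=\mathbb{R}$ and $h=(x^2+y^2)/x$, and let $\Phi=1$ near the origin. Blow up the origin, and then the point where the exceptional curve meets the strict transform of $\{x=0\}$. This gives an adapted resolution, on which $\{\rho\ne\infty\}$ is covered by two charts:
\begin{align*}
(x,y)&=(x_1,\,x_1y_1),&\rho&=x_1(1+y_1^2),&&\text{with Jacobian }x_1;\\
(x,y)&=(x_2^2y_2,\,x_2y_2),&\rho&=y_2(1+x_2^2),&&\text{with Jacobian }x_2^2y_2.
\end{align*}
The special points are exactly the points of $\rho^{-1}\{0\}$, and none of them is critical. So $\mathcal V=\{0\}$, whereas the wording of \cite{VZ} gives the empty set.

The set on which $h$ lies between $0$ and $t$ is a disc of diameter $|t|$ with the origin on its boundary. Hence $\mu$ has density $\pi|t|/2$ near $0$. The only pole of $Z_\Phi(\omega;h)$ with negative real part is therefore $\lambda(t)=|t|^{-2}$, and it is simple with residue $\pi$. As $\Gamma_{\mathbb{R}}(\lambda)=-1/(4\pi^2)$, Theorem \ref{thm:infty} gives
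\[
E_\Phi(z;h)\approx-\frac1{4\pi z^2}\qquad\text{as }|z|\to\infty .
\]
The same resolution serves for $h+h^2$. In that case the narrower definition gives the non-empty set $\{-1/4\}$, and the term $-1/(4\pi z^2)$ is again missed.
\end{example}

\end{document}
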